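\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\title{An elementary proof of Malle's conjecture for octic $D_4$-fields over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
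\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Shankar and Varma for the number of Galois octic fields over $\Q$ with group $D_4$ and bounded discriminant. The deepest analytic input is the P\'olya--Vinogradov inequality. The proof allows local conditions at any finite set of places, including $2$, and saves a factor of $\log X$ in the error term. We also evaluate the leading constant by hand, and correct the value stated by Shankar and Varma.
\end{abstract}

\section{Introduction}

An \emph{octic $D_4$-field} is a Galois extension of $\Q$ whose group is the dihedral group $D_4$ of order $8$. Malle's conjecture \cite{Malle} predicts that the number of such fields with absolute discriminant at most $X$ is asymptotic to a constant times $X^{1/4}\log^2X$. Shankar and Varma \cite{SV} proved this, and expressed the constant as a product of local masses. Our aim is to give a much simpler proof of their result, in the following form.

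\begin{theorem}\label{main}
Write $N_8^{(\mathrm r)}(D_4,X)$ and $N_8^{(\mathrm c)}(D_4,X)$ for the numbers of totally real and of complex octic $D_4$-fields, up to isomorphism, with absolute discriminant at most $X$. Put
\[
C:=\frac{53+3\sqrt2}{2^{17}}\prod_{p\geq3}\Bigl(1+\frac3p+\frac1{p^{3/2}}\Bigr)\Bigl(1-\frac1p\Bigr)^3.
\]
Then
\begin{align*}
N_8^{(\mathrm r)}(D_4,X)&=C\,X^{1/4}\log^2X+O(X^{1/4}\log X),\\
N_8^{(\mathrm c)}(D_4,X)&=5C\,X^{1/4}\log^2X+O(X^{1/4}\log X).
\end{align*}
\end{theorem}

This is \cite[Theorem 1]{SV}, with an error term and with different numerical factors in front of the Euler product. The factors printed there, $(56+3\sqrt2)/256$ and $(56+3\sqrt2)/128$, are incorrect. The errors occur when the general mass formula is specialized, and we list them in Remark \ref{rem:compare}.

The mass formula itself is our second result. Let $\Gamma=\Gal(\overline\Q/\Q)$, and fix a decomposition group $\Gamma_v\subset\Gamma$ at each place $v$. All homomorphisms are taken to be continuous. A \emph{marked} octic $D_4$-field is a conjugacy class of surjections $\rho:\Gamma\to D_4$. Each octic $D_4$-field has two markings, which are exchanged by the outer automorphism of $D_4$. A \emph{$D_4$-type} at $v$ is a conjugacy class $[\phi]$ of homomorphisms $\phi:\Gamma_v\to D_4$. For $v=p$, let $\Delta(\phi)\in p^{\Z}$ be the discriminant of the octic \'etale algebra attached to $\phi$ by the regular representation; for $v=\infty$, let $\Delta(\phi)=1$. The \emph{mass} of a set $\Sigma_v$ of types is
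\[
\Mass(\Sigma_v):=\sum_{[\phi]\in\Sigma_v}\frac{\Delta(\phi)^{-1/4}}{\#\Aut(\phi)}=\frac18\sum_{\phi\,:\,[\phi]\in\Sigma_v}\Delta(\phi)^{-1/4},
\]
where $\Aut(\phi)$ is the centralizer in $D_4$ of the image of $\phi$.

\begin{theorem}\label{local}
For each place $v$ let $\Sigma_v$ be a set of $D_4$-types, containing every type for all but finitely many $v$. Let $N_8(\Sigma,X)$ be the number of marked octic $D_4$-fields with absolute discriminant at most $X$ whose type at each $v$ lies in $\Sigma_v$. Then
\[
N_8(\Sigma,X)=\frac14\Mass(\Sigma_\infty)\prod_p\Bigl(\Bigl(1-\frac1p\Bigr)^3\Mass(\Sigma_p)\Bigr)\cdot X^{1/4}\log^2(X^{1/4})+O_\Sigma(X^{1/4}\log X).
\]
\end{theorem}

The main term is that of \cite[Theorem 2]{SV}, where $\Sigma_2$ is required to contain every type. It is a product of local masses, as in the heuristics of Bhargava \cite{Bh} and the conjecture of Loughran--Santens \cite{LS}. To pass to unmarked fields, let $\Sigma'$ be the image of $\Sigma$ under the outer automorphism. The number of fields having at least one marking that satisfies $\Sigma$ is then $N_8(\Sigma,X)-\frac12N_8(\Sigma\cap\Sigma',X)$. When $\Sigma'=\Sigma$, this is $\frac12N_8(\Sigma,X)$.

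\subsection{Background on earlier approaches}

The proof in \cite{SV} views a quartic subfield as a quadratic extension of a quadratic field $K$, and attaches a double Dirichlet series to each $K$. It uses subconvexity for Hecke $L$-functions, separate bounds for skewed ranges and for large total ramification, and the geometry-of-numbers count of \cite{ASVW}, which supplies the constant. Alberts--Bucur \cite{AB} later obtained a power-saving error term from multiple Dirichlet series, subconvexity and Bochner's tube theorem. Their error term is stronger than ours, but they rely on \cite{SV} for the degree and the leading coefficient of the main term.

The closest work to ours is that of Hansen--Zanoli \cite{HZ}. They describe a $D_4$-field by its biquadratic subfield and a quadratic twist, following Stevenhagen \cite{St}; see Koymans--Pagano \cite{KP} for general nilpotent groups. They then count the fields whose four tame invariants lie in a box that is not too lopsided, without tracking the signature or the discriminant at $2$. Their analysis follows Friedlander--Iwaniec \cite{FI}, whose method combines bilinear estimates with bounds of Siegel--Walfisz type. Hansen \cite{Ha} treats arbitrary boxes for the quaternion group, and prescribes the behavior at $2$ by a congruence condition on the twist.

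We use the same parametrization, and we impose local conditions as in \cite{Ha}. The expansion into Jacobi symbols in \S4, and its organization by linked variables, go back to Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. Our simplification lies in the way the resulting sum is estimated.

\subsection{Method of proof}

A surjection $\Gamma\to D_4$ lifts a pair of quadratic characters $(\chi_a,\chi_b)$, and the lifts of a given pair are the quadratic twists of any one of them. We count the twists first, which amounts to counting squarefree integers in arithmetic progressions. Ignoring the prime $2$ and some harmless weights, what remains is
\[
X^{1/4}\sum_{h(a,b)\leq X^{1/4}}\frac1{h(a,b)}\prod_{p\mid ab}\bigl(1+(a,b)_p\bigr),\qquad h(a,b)=\frac{|ab|}{\gcd(a,b)^{1/2}},
\]
where $(a,b)_p$ is the Hilbert symbol. We evaluate this sum directly, with no decomposition into boxes, by means of three observations.
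\begin{itemize}
\item[(a)] The number of twists has cancelled the denominators in the usual detector $\prod_p\frac12(1+(a,b)_p)$. When the product is expanded, each variable is therefore weighted essentially by $1$. No information about zeros of $L$-functions is needed.
\item[(b)] Hilbert reciprocity gives two expressions for each term of the expansion. Between them, they exhibit the term as a Dirichlet character in each of the four long variables. No signs from quadratic reciprocity have to be computed.
\item[(c)] Because of the weight $1/h$, it suffices to apply the P\'olya--Vinogradov inequality to the largest oscillating variable. The saving makes the sums over all the other oscillating variables converge absolutely, so no bilinear estimate is needed.
\end{itemize}

In \S2 we recall the lifting criterion and prove the one character sum estimate that we use. In \S3 we count the lifts of a fixed pair $(a,b)$, and in \S4 we sum over the pairs. In \S5 we compute the local masses and deduce Theorems \ref{main} and \ref{local}.

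\section{Preliminaries}

\subsection{Lifting pairs of quadratic characters}

We identify the center of $D_4$ with $\{\pm1\}$. Let $\pi:D_4\to\{\pm1\}^2$ be the quotient by the center, with coordinates chosen so that their kernels are the two Klein four-subgroups of $D_4$. The elements of order $4$ then map to $(-1,-1)$, and the reflections map to $(1,-1)$ or $(-1,1)$. Write $\chi_d$ for the quadratic character attached to $\sqrt d$. We call $\rho$ a \emph{lift} of $(a,b)$ if $\pi\circ\rho=(\chi_a,\chi_b)$. Since every maximal subgroup of $D_4$ contains the center, a lift is surjective exactly when none of $a$, $b$, $ab$ is a square. The following criterion is classical.

\begin{lemma}\label{lem:lift}
Let $F$ be $\Q$ or $\Q_v$, and let $a,b\in F^\times$. The pair $(a,b)$ has a lift $\rho:\Gal(\overline F/F)\to D_4$ if and only if the quaternion algebra $(a,b)_F$ is split. In that case, $d\mapsto\rho\chi_d$ is a bijection from $F^\times/F^{\times2}$ to the set of lifts.
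\end{lemma}

\begin{proof}
Realize $D_4$ as the upper unitriangular $3\times3$ matrices over $\Z/2$, so that $\pi$ records the two superdiagonal entries. A lift is a choice of the corner entry, that is, of a $1$-cochain with coboundary $\chi_a\cup\chi_b$. The class of this cup product in $H^2(F,\Z/2)=\mathrm{Br}(F)[2]$ is that of $(a,b)_F$; see \cite[Ch.~XIV]{SeLF}. Any two lifts differ by a homomorphism to the center.
\end{proof}

Over $\Q_v$ the criterion reads $(a,b)_v=1$. Over $\Q$ it reads $(a,b)_v=1$ for all $v$, by the Hasse--Minkowski theorem. We also use Hilbert reciprocity, $\prod_v(a,b)_v=1$, and the standard formulas for Hilbert symbols \cite[Ch.~III--IV]{SeCA}.

\begin{lemma}\label{lem:tame}
Let $p$ be odd, let $a,b,d$ be squarefree integers, and let $\phi:\Gamma_p\to D_4$ be a lift of $(a,b)$. Then $\Delta(\phi)=p^6$ if $p$ divides both $a$ and $b$, and $\Delta(\phi)=p^4$ if $p$ divides exactly one of them. If $p\nmid ab$, then $\Delta(\phi)\in\{1,p^4\}$, and twisting by $\chi_d$ changes $\Delta(\phi)$ exactly when $p\mid d$.
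\end{lemma}

\begin{proof}
The ramification is tame. If $\iota\in D_4$ is the image of a generator of tame inertia, then $\Delta(\phi)=p^{8-8/\ord(\iota)}$. In the three cases, $\iota$ has order $4$, is a reflection, or is central. Twisting by $\chi_d$ replaces $\iota$ by $-\iota$ if $p\mid d$, and leaves it unchanged otherwise.
\end{proof}

\subsection{Classes and weights}

Until the end of \S4, we fix a finite set $S$ of places containing $2$ and $\infty$. Let $q$ be $8$ times the product of the odd primes in $S$, and let $\cN$ be the set of positive integers coprime to $q$. A \emph{class} is the set of elements of $\cN$ lying in a given coset of the squares in $(\Z/q)^\times$. The classes form a group of exponent $2$ and order $2^{|S|}$, and each has density
\[
\theta:=2^{-|S|}\prod_{p\in S}\Bigl(1-\frac1p\Bigr).
\]

\begin{lemma}\label{lem:class}
Prescribe an element of $\Q_v^\times/\Q_v^{\times2}$ for each $v\in S$. There exist a signed product $u$ of distinct primes in $S$ and a class $\cC$ such that the squarefree integers with the prescribed images are exactly the numbers $uz$ with $z\in\cC$ squarefree.
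\end{lemma}

\begin{proof}
The sign and the parities of the valuations determine $u$. It remains to prescribe the square class of the unit $z$ in $\Z_p^\times$ for each $p\in S$. By the Chinese remainder theorem, this confines $z$ to one class.
\end{proof}

A \emph{weight} is a multiplicative function $g:\cN\to[0,\infty)$ that is supported on squarefree numbers and satisfies $g(p)=1+O(p^{-1/2})$. A product of weights is a weight. We need two in particular, defined by
\[
g_0(p):=\frac p{p+1},\qquad G(p):=1+p^{-3/4}.
\]
Implied constants may depend on $S$ and on the weights involved, and $x$ always denotes a real number with $x\geq2$. Every weight satisfies $g(z)\ll_\epsilon z^\epsilon$, and Mertens' theorem gives
\begin{equation}\label{eq:mertens}
\sum_{z\leq x}\frac{g(z)}z\leq\prod_{p\leq x,\ p\notin S}\Bigl(1+\frac{g(p)}p\Bigr)\ll\log x.
\end{equation}

\subsection{A character sum}

The P\'olya--Vinogradov inequality \cite[Theorem 9.18]{MV} states that the partial sums of a nonprincipal Dirichlet character modulo $Q$ are $O(Q^{1/2}\log Q)$.

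\begin{lemma}\label{lem:PV}
Let $g$ be a weight, let $\cC$ be a class, and let $r,\ell\in\cN$ be squarefree. Put $\kappa:=\theta\prod_{p\notin S}(1-p^{-2})$.
\begin{itemize}
\item[{\rm(a)}] The number of squarefree $z\leq y$ in $\cC$ that are coprime to $r$ is $\kappa g_0(r)y+O(G(r)y^{3/4})$.
\item[{\rm(b)}] If $\ell>1$ and $1\leq y\leq y'$, then
\[
\sum_{\substack{y<z\leq y'\\ z\in\cC,\ \gcd(z,r)=1}}\frac{g(z)}z\leg z\ell\ll G(r)\,\ell^{1/6}y^{-1/4}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For every class $\cC$ and every $y>0$, we have
\begin{equation}\label{eq:PV}
\sum_{z\leq y,\ z\in\cC}\leg z\ell=\mathbf 1_{\ell=1}\,\theta y+O\bigl(\min(y,\ell^{1/2}\log2\ell)\bigr)=\mathbf 1_{\ell=1}\,\theta y+O(\ell^{1/6}y^{3/4}).
\end{equation}
The first equality is clear for $\ell=1$. For $\ell>1$, detect $\cC$ by characters modulo $q$, and note that the product of any of them with $(\frac\cdot\ell)$ is nonprincipal modulo $q\ell$. The second equality holds because $\min(y,B)\leq y^{3/4}B^{1/4}$.

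Now write $g(z)\mathbf 1_{\gcd(z,r)=1}=\sum_{d\mid z}\lambda(d)$ for $z\in\cN$. The function $\lambda$ is multiplicative, with
\[
\sum_{j\geq0}\lambda(p^j)T^j=(1-T)\bigl(1+\mathbf 1_{p\nmid r}\,g(p)T\bigr).
\]
Since $\lambda(p)\ll p^{-1/2}$ for $p\nmid r$, we have $\sum_{d\in\cN}|\lambda(d)|d^{-3/4}\ll G(r)$. For each $d\in\cN$, the quotient $z/d$ runs over a class. Applying \eqref{eq:PV} to it gives
\[
\sum_{\substack{z\leq y\\ z\in\cC,\ \gcd(z,r)=1}}g(z)\leg z\ell=\mathbf 1_{\ell=1}\,\theta y\sum_{d\in\cN}\frac{\lambda(d)}d+O\bigl(G(r)\ell^{1/6}y^{3/4}\bigr).
\]
Part (b) follows by partial summation. For (a), take $\ell=1$ and $g(p)=1$ for all $p$, so that $\theta\sum_d\lambda(d)/d=\kappa g_0(r)$.
\end{proof}

\section{Lifts of a fixed pair of quadratic characters}

Fix a homomorphism $\phi_v:\Gamma_v\to D_4$ for each $v\in S$. Call $\rho:\Gamma\to D_4$ \emph{admissible} if $\rho|_{\Gamma_v}=\phi_v$ for all $v\in S$, and define its \emph{height} to be
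\[
H(\rho):=\prod_{p\notin S}\Delta(\rho|_{\Gamma_p})^{1/4}.
\]
Let $\cP$ be the set of pairs $(a,b)$ of squarefree integers such that $\phi_v$ is a lift of $(a,b)$ over $\Q_v$ for every $v\in S$. Each admissible $\rho$ lifts a unique pair in $\cP$. By Lemma \ref{lem:class}, there are fixed integers $u,w$ and classes $\cA,\cB$ such that $\cP$ is parametrized by
\begin{equation}\label{eq:param}
a=ukm,\quad b=wkn,\qquad k,m,n\in\cN,\quad kmn\text{ squarefree},\quad km\in\cA,\quad kn\in\cB.
\end{equation}
To such a pair we attach the quantities
\[
r:=kmn,\qquad h:=k^{3/2}mn,\qquad W:=\prod_{p\mid r}\bigl(1+(a,b)_p\bigr).
\]
We have $(a,b)_v=1$ for $v\in S$, because the lift $\phi_v$ exists. We also have $(a,b)_p=1$ for $p\nmid qr$, because $p$ is odd and $a,b$ are units. Hilbert reciprocity thus becomes
\begin{equation}\label{eq:recip}
\prod_{p\mid r}(a,b)_p=1.
\end{equation}

\begin{prop}\label{prop:twists}
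Let $(a,b)\in\cP$. The number of admissible lifts of $(a,b)$ with height at most $x$ is zero if $h>x$, and is otherwise equal to
\[
W\cdot\Bigl(\kappa g_0(r)\frac xh+O\Bigl(G(r)\Bigl(\frac xh\Bigr)^{3/4}\Bigr)\Bigr).
\]
\end{prop}

\begin{proof}
If $(a,b)_p=-1$ for some $p\mid r$, then $W=0$ and there is no lift. Otherwise all the Hilbert symbols of $(a,b)$ are trivial, so a lift $\rho_0$ exists, and $W$ is the number of positive divisors of $r$. Twist $\rho_0$ by the product of the primes $p\nmid qr$ at which it ramifies. By Lemma \ref{lem:tame}, we may then assume that it is unramified at every $p\nmid qr$.

The lifts of $(a,b)$ are the $\rho_0\chi_d$ with $d$ squarefree. For $v\in S$, both $\rho_0|_{\Gamma_v}$ and $\phi_v$ lift $(a,b)$, so the equation $(\rho_0\chi_d)|_{\Gamma_v}=\phi_v$ holds for exactly one value of $d$ in $\Q_v^\times/\Q_v^{\times2}$. By Lemma \ref{lem:class}, the admissible lifts therefore correspond to the integers $d=u'z$, where $u'$ is fixed and $z$ is a squarefree element of a fixed class $\cC$.

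Write $z=jc$ with $j\mid r$ and $\gcd(c,r)=1$. Lemma \ref{lem:tame} gives $H(\rho_0\chi_d)=hc$. For each of the $W$ choices of $j$, we must count the squarefree $c\leq x/h$ that are coprime to $r$ and lie in the class $j\cC$. Lemma \ref{lem:PV}(a) does this, and its main term does not depend on the class.
\end{proof}

\section{The number of admissible surjections with bounded height}

In this section we prove the following result, from which both main theorems will follow.

\begin{thm}\label{thm:height}
The number of admissible surjections $\rho:\Gamma\to D_4$ with $H(\rho)\leq x$ is
\[
\theta^3\prod_{p\notin S}\Bigl(1+\frac3p+\frac1{p^{3/2}}\Bigr)\Bigl(1-\frac1p\Bigr)^3\cdot x\log^2x+O(x\log x).
\]
\end{thm}

The surjections are the lifts of the pairs in $\cP^*:=\{(a,b)\in\cP:a\neq1,\ b\neq1,\ a\neq b\}$. In view of Proposition \ref{prop:twists}, we need the following estimate.

\begin{prop}\label{prop:sum}
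For a weight $g$, put $C(g):=\prod_{p\notin S}(1-p^{-1})^2\bigl(1+g(p)(2p^{-1}+p^{-3/2})\bigr)$. Then
\[
A_g(x):=\sum_{(a,b)\in\cP^*,\ h\leq x}\frac{Wg(r)}h=\theta^2C(g)\log^2x+O(\log x).
\]
\end{prop}

We expand $W$ in \S4.1, bound the oscillating terms in \S4.2, and evaluate the remaining terms in \S4.3.

\subsection{Expanding the Hilbert symbols}

We first replace $\cP^*$ by the set $\cP'$ of pairs in $\cP$ with $km>1$ and $kn>1$. A pair in $\cP^*$ with $km=1$ has $a=u\neq1$ and $W=\prod_{p\mid n}(1+(\frac up))$. Such pairs contribute at most
\[
\prod_{p\leq x,\ p\notin S}\Bigl(1+\Bigl(1+\leg up\Bigr)\frac{g(p)}p\Bigr)\ll\log x,
\]
by Mertens' theorem and the convergence of $\sum_p(\frac up)/p$ for nonsquare $u$ \cite[Theorem 4.11]{MV}. The pairs in $\cP^*$ with $kn=1$ are handled in the same way. A pair in $\cP'\setminus\cP^*$ has $a=b$, hence $m=n=1$, and such pairs contribute $\ll\sum_kk^{-3/2+\epsilon}\ll1$. Expanding $W$, we obtain
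\begin{equation}\label{eq:expand}
A_g(x)=\sum_{(a,b)\in\cP',\ h\leq x}\ \sum_{t\mid r}\frac{g(r)E(t)}h+O(\log x),\qquad E(t):=\prod_{p\mid t}(a,b)_p.
\end{equation}

The symbol $(a,b)_p$ equals $(\frac bp)$ if $p\mid m$, equals $(\frac ap)$ if $p\mid n$, and equals $(\frac{-uwmn}p)$ if $p\mid k$. Factor $k=k_1k_2$, $m=m_1m_2$ and $n=n_1n_2$ so that $t=k_1m_1n_1$. By \eqref{eq:recip} we have $E(t)=E(r/t)$, and so
\begin{equation}\label{eq:two}
E(t)=\leg{wkn}{m_1}\leg{ukm}{n_1}\leg{-uwmn}{k_1}=\leg{wkn}{m_2}\leg{ukm}{n_2}\leg{-uwmn}{k_2}.
\end{equation}
We refer to $m_1,m_2,n_1,n_2$ as the \emph{variables}. The first expression in \eqref{eq:two} involves $m_2$ and $n_2$ only in numerators, and the second involves $m_1$ and $n_1$ only in numerators. Thus, when $k_1$, $k_2$ and three of the variables are fixed, $E(t)$ is a fixed sign times $(\frac z\ell)$, where $z$ is the fourth variable and its \emph{modulus} $\ell$ is given by the following table.
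\[
\begin{array}{|c||c|c|c|c|}
\hline
\text{variable }z&m_1&n_2&m_2&n_1\\ \hline
\text{modulus }\ell&k_2n_2&k_1m_1&k_1n_1&k_2m_2\\ \hline
\end{array}
\]
We call $m_1$ and $n_2$ \emph{partners}, and likewise $m_2$ and $n_1$.

\subsection{Bounding the oscillating terms}

\begin{lemma}\label{lem:osc}
The terms of \eqref{eq:expand} with $1<t<r$ contribute $O(\log x)$.
\end{lemma}

\begin{proof}
Fix $k_1$ and $k_2$, and fix which of the four variables exceed $1$. These data determine whether the conditions $1<t<r$, $km>1$ and $kn>1$ hold, and we assume that they do. Call a variable that exceeds $1$ \emph{free} if its modulus is $1$, and \emph{active} otherwise. This too is determined by the data.

\emph{At most one variable is free.} Indeed, the partner of a free variable equals $1$, so partners are never both free. By the table, the other four possibilities are also excluded:
\[
m_2,n_2\text{ free}\Rightarrow t=1;\qquad m_1,n_1\text{ free}\Rightarrow t=r;\qquad m_1,m_2\text{ free}\Rightarrow kn=1;\qquad n_1,n_2\text{ free}\Rightarrow km=1.
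\]

If no variable is active, then \eqref{eq:mertens} bounds the contribution by $O(g(k)k^{-3/2}\log x)$. Otherwise, split the sum according to which active variable $z$ is the largest. There are no ties, since the variables are pairwise coprime. Fix all the variables except $z$, and let $y$ be the largest of the other active variables, or $y=1$ if there is none. The partner of $z$ either equals $1$ or is active, because its modulus is a multiple of $z$. Hence the modulus of $z$ satisfies $1<\ell\leq ky$.

By \eqref{eq:param} and the condition $h\leq x$, the variable $z$ runs over the squarefree numbers in an interval $(y,y']$ that lie in one class and are coprime to the fixed number $r':=r/z$. Lemma \ref{lem:PV}(b) gives
\[
\sum_z\frac{g(z)E(t)}z\ll G(r')(ky)^{1/6}y^{-1/4}=G(r')k^{1/6}y^{-1/12}\leq G(r')k^{1/6}\prod_{z'}(z')^{-1/36},
\]
where $z'$ ranges over the other active variables, of which there are at most three.

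We now sum the remaining variables trivially, using that $gG$ is a weight. Each $z'$ gives the convergent sum $\sum g(z')G(z')(z')^{-1-1/36}$, and the free variable, if there is one, gives $O(\log x)$ by \eqref{eq:mertens}. In all cases the contribution is $O(g(k)G(k)k^{-3/2+1/6}\log x)$. The sum of this bound over $k_1$ and $k_2$ is $O(\log x)$.
\end{proof}

\subsection{Computing the main term}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
The terms of \eqref{eq:expand} that remain are $t=1$ and $t=r$. They are distinct because $r>1$, and both have $E(t)=1$ by \eqref{eq:recip}. By \eqref{eq:mertens}, restoring the triples with $km=1$ or $kn=1$ costs $O(\log x)$. Therefore
\begin{equation}\label{eq:main}
A_g(x)=2\sum_{\substack{k,m,n\in\cN,\ k^{3/2}mn\leq x\\ km\in\cA,\ kn\in\cB}}\frac{g(kmn)}{k^{3/2}mn}+O(\log x).
\end{equation}
Write $g(kmn)=\sum_{d\mid m,\,e\mid n}\lambda(k,d,e)$. The function $\lambda$ is multiplicative in three variables, with
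\[
\sum_{i,j,l\geq0}\lambda(p^i,p^j,p^l)T^iY^jZ^l=(1-Y)(1-Z)\bigl(1+g(p)(T+Y+Z)\bigr).
\]
Put $D:=k^{3/2}de$. The coefficients of $Y$ and $Z$ above are $O(p^{-1/2})$, and all the coefficients are bounded. It follows that $\sum|\lambda(k,d,e)|D^{-3/4}<\infty$ and that $\sum\lambda(k,d,e)/D=C(g)$.

For fixed $(k,d,e)$, each of $m'=m/d$ and $n'=n/e$ runs over a class. The sum of $1/z$ over the $z\leq y$ in a class is $\theta\log y+O(1)$ for $y\geq1$. Partial summation then gives
\[
\sum_{m'n'\leq x/D}\frac1{m'n'}=\frac{\theta^2}2\log^2\frac xD+O(\log x)=\frac{\theta^2}2\log^2x+O(\log x\cdot\log2D)
\]
for $D\leq x$. The last estimate also holds for $D>x$, when the sum is empty. Multiplying by $2\lambda(k,d,e)/D$ and summing over $(k,d,e)$ evaluates \eqref{eq:main} as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
By Proposition \ref{prop:twists}, the number of surjections in question is
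\[
\kappa xA_{g_0}(x)+O\Bigl(x\sum_{(a,b)\in\cP^*,\ h\leq x}\frac{WG(r)}h\Bigl(\frac hx\Bigr)^{1/4}\Bigr).
\]
Proposition \ref{prop:sum} shows that $A_G(y)-A_G(y/2)\ll\log x$ for $4\leq y\leq x$, and this is trivial for $y<4$. Splitting into the ranges $2^{-j-1}x<h\leq2^{-j}x$, we see that the error term is $\ll x\log x\sum_{j\geq0}2^{-j/4}\ll x\log x$. The first term is $\kappa\theta^2C(g_0)\,x\log^2x+O(x\log x)$, and the constant has the stated form because
\[
\Bigl(1-\frac1{p^2}\Bigr)\Bigl(1+\frac p{p+1}\Bigl(\frac2p+\frac1{p^{3/2}}\Bigr)\Bigr)=\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac3p+\frac1{p^{3/2}}\Bigr).\qedhere
\]
\end{proof}

\section{Proof of the main results}

It remains to compute the local masses. Let $\Sigma_p^{\rm all}$ be the set of all $D_4$-types at $p$.

\begin{lemma}\label{lem:mass}
We have $\Mass(\Sigma_p^{\rm all})=1+3/p+p^{-3/2}$ for odd $p$, and $\Mass(\Sigma_2^{\rm all})=(53+3\sqrt2)/16$.
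\end{lemma}

\begin{proof}
For odd $p$, a homomorphism $\Gamma_p\to D_4$ is tame, so it amounts to a pair $(\iota,F)$ in $D_4$ with $F\iota F^{-1}=\iota^p$. Every $\iota$ is conjugate to $\iota^p$, so the number of choices of $F$ is the order of the centralizer of $\iota$. Each of the five conjugacy classes of $\iota$ thus accounts for $8$ homomorphisms. The corresponding values of $\Delta^{1/4}$ are $1,p,p,p,p^{3/2}$, which proves the first claim.

For $p=2$, represent the square classes by $\pm1,\pm5,\pm2,\pm10$, and let $f$ denote the conductor exponent. Writing $f(d)=f(\chi_d)$, we have $f(d)=0$ for $d=1,5$, while $f(d)=2$ for $d=-1,-5$, and $f(d)=3$ otherwise. We sort the homomorphisms $\phi:\Gamma_2\to D_4$ by their image, and compute $\delta:=\ord_2\Delta(\phi)$ from the conductor--discriminant formula \cite[Ch.~VI]{SeLF}.

\smallskip
\emph{Image in a Klein four-group.} Here $\phi$ is a pair $(\chi_d,\chi_{d'})$, and $\delta=2(f(d)+f(d')+f(dd'))$. Taking $d$ and $d'$ modulo the unramified class $5$ leaves $16$ pairs, of which $1,3,6,6$ have $\delta=0,8,12,16$ respectively. Each of the two Klein four-groups therefore receives $4,12,24,24$ homomorphisms with these exponents. Their intersection, the center, receives $2,2,4,0$. This gives the first row of Table \ref{tab}.

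\smallskip
\emph{Image $C_4$.} By local class field theory, $\phi$ is a character $\psi$ of order $4$ of $\Q_2^\times=2^{\Z}\times\{\pm1\}\times5^{\Z_2}$, and $\delta=4f(\psi)+2f(\psi^2)$. The $16$ characters with $\psi(5)=\pm i$ have $f(\psi)=4$ and $f(\psi^2)=3$, so $\delta=22$. The other $8$ have $\psi(2)=\pm i$ and $f(\psi^2)=0$. Of these, $2,2,4$ have $f(\psi)=0,2,3$ respectively. This gives the second row.

\smallskip
\emph{Image $D_4$.} Here $\phi$ lifts a pair $(a,b)$ with $(a,b)_2=1$ and $a,b,ab$ nonsquares. The formula for the $2$-adic Hilbert symbol leaves nine unordered pairs:
\[
\{5,-1\},\ \{5,-5\};\qquad\{-1,2\},\ \{-1,10\},\ \{-5,-2\},\ \{-5,-10\},\ \{-2,-10\};\qquad\{2,-2\},\ \{10,-10\}.
\]
Each accounts for $2\cdot8=16$ homomorphisms, by Lemma \ref{lem:lift}. The outer automorphism swaps $a$ with $b$ and preserves $\delta$, so we may take $(a,b)$ in the order listed.

Let $K=\Q_2(\sqrt a)$, and let $L=K(\sqrt y)$ be the fixed field of a reflection that fixes $K$, with $y$ a unit or a uniformizer of $K$. Then $\Nm_{K/\Q_2}y\in b\,\Q_2^{\times2}$, and twisting by $\chi_d$ multiplies the square class of $y$ by $d$. The two-dimensional representation is induced from the character of $L/K$, so
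\[
\delta=f(a)+f(b)+f(ab)+2\bigl(f(a)+\nu\bigr),\qquad\nu:=\ord_2\Nm_{K/\Q_2}\Delta(L/K).
\]
If $y$ is a uniformizer, then $T^2-y$ is Eisenstein and $\Delta(L/K)=(4y)$.

In the last seven pairs, $K$ is ramified and $b$ has odd valuation. Hence $y$ is a uniformizer and $\nu=5$. This gives $\delta=22$ for the middle five pairs and $\delta=24$ for the last two.

In the first two pairs, $K$ is unramified, so twisting by $\chi_2$ exchanges the cases in which $y$ is a uniformizer and a unit. In the former case $\nu=6$ and $\delta=16$. In the latter, $\Delta(L/K)$ is $(4)$ divided by the square of an integral ideal. It is not trivial, since otherwise $L/\Q_2$ would be unramified and hence Galois. So $\nu=4$ and $\delta=12$. This gives the third row.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$\delta$&$0$&$8$&$12$&$16$&$22$&$24$\\ \hline\hline
Image in a Klein four-group&$6$&$22$&$44$&$48$&$0$&$0$\\
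Image $C_4$&$2$&$2$&$4$&$0$&$16$&$0$\\
Image $D_4$&$0$&$0$&$16$&$16$&$80$&$32$\\ \hline
Total&$8$&$24$&$64$&$64$&$96$&$32$\\ \hline
\end{tabular}
\caption{The number of homomorphisms $\phi:\Gamma_2\to D_4$ with $\Delta(\phi)=2^\delta$.}\label{tab}
\end{table}

As a check, the totals add up to $288=8\cdot36$, and exactly $36$ ordered pairs of square classes have trivial Hilbert symbol. We conclude that
\[
\Mass(\Sigma_2^{\rm all})=\frac18\Bigl(8+\frac{24}{2^2}+\frac{64}{2^3}+\frac{64}{2^4}+\frac{96}{2^{11/2}}+\frac{32}{2^6}\Bigr)=\frac{53+3\sqrt2}{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Choose $S\supseteq\{2,\infty\}$ so that $\Sigma_p=\Sigma_p^{\rm all}$ for $p\notin S$. For each tuple $(\phi_v)_{v\in S}$ with $[\phi_v]\in\Sigma_v$, apply Theorem \ref{thm:height} with $x=X^{1/4}\prod_{v\in S}\Delta(\phi_v)^{-1/4}$. Note that $\log^2x=\log^2(X^{1/4})+O(\log X)$ and that $\theta^3=8^{-|S|}\prod_{p\in S}(1-1/p)^3$. Summing over the finitely many tuples produces the factor $\Mass(\Sigma_v)$ for each $v\in S$, and Lemma \ref{lem:mass} identifies the factors at $p\notin S$. Finally, we divide by $4$, the size of a conjugacy class of surjections.
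\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The field cut out by $\rho$ is totally real when $\rho$ sends complex conjugation to the identity. It is complex when the image is one of the five elements of order $2$. The corresponding masses at infinity are $1/8$ and $5/8$. Both conditions are stable under the outer automorphism, so the number of fields is half the count in Theorem \ref{local}. Since $\log^2(X^{1/4})=\frac1{16}\log^2X$, the factor in front of the product over odd primes in the totally real case is
\[
\frac12\cdot\frac14\cdot\frac18\cdot\Bigl(1-\frac12\Bigr)^3\cdot\frac{53+3\sqrt2}{16}\cdot\frac1{16}=\frac{53+3\sqrt2}{2^{17}}.
\]
In the complex case it is five times as large.
\end{proof}

\begin{remark}\label{rem:compare}
The following four points account exactly for the difference between Theorem \ref{main} and \cite[Theorem 1]{SV}.
\begin{itemize}
\item[(i)] The formula in \cite[Theorem 2]{SV} counts marked fields, but it is used there as a count of fields. This omits a factor $\frac12$.
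\item[(ii)] The Euler factor $(1-\frac12)^3$ and the ratio $\log^2(X^{1/4})/\log^2X=\frac1{16}$ are omitted in passing from that formula to \cite[Theorem 1]{SV}.
\item[(iii)] The masses at infinity are taken in \cite[\S6]{SV} to be $\frac14$ and $\frac12$, rather than $\frac18$ and $\frac58$. The former are the masses of central and of noncentral complex conjugation. But a field whose complex conjugation is the central involution is not totally real.
\item[(iv)] In the $2$-adic table of \cite[\S6]{SV}, the quartic $D_4$-fields containing $\Q_2(\sqrt5)$ are assigned octic discriminants $2^8$ and $2^{12}$. The correct values, found above, are $2^{12}$ and $2^{16}$. This changes $56$ to $53$.
\end{itemize}
\end{remark}

\end{document}
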